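\documentclass[prb]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rmi}{\mathrm i}
\newcommand{\rmd}{\mathrm d}
\newcommand{\ep}{\epsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\tV}{\widetilde V}
\newcommand{\bG}{\overline G}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\avg}{\frac1A\int\rmd^2x\,}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Backscattering enhancement by two-dimensional rough layers\\
to all orders of multiple scattering, with or without absorption}
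\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scattering of an electromagnetic wave by a stack with any number of mutually correlated Gaussian rough interfaces is solved in the limit of small rms height $\sigma$, without the Rayleigh hypothesis. The absorption is of order $\sigma^2$ or zero, so that all orders of multiple scattering contribute. For surfaces that are periodic over many mean free paths, we prove from Maxwell's equations that the incoherent Mueller matrix, divided by $\sigma^2$, converges to the sum of a single-scattering term, a ladder term and a crossed term. The last two are given by a transport equation for the guided waves. We then deduce the height and shape of the backscattering peak and the share due to paths that join two different interfaces. In a lossless stack the enhancement factor does not decrease with the roughness.
\end{abstract}
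\maketitle

\section{Introduction}

Light scattered by the interfaces of a multilayer limits the performance of optical coatings and carries the signal in the remote sensing of layered ground. When the structure guides waves, part of this light travels far along the layers before leaving, and each path interferes with its reverse. This gives a narrow peak in the retroreflection direction. The peak was predicted for the plasmons of a rough metal by summing ladder and maximally crossed diagrams \cite{MMC,MM} (see also \cite{Brown}), and was later observed \cite{West}. Films with one rough face, which also show satellite peaks, have been treated by diagrams \cite{SG}, by a Wiener expansion \cite{Wang} and numerically \cite{Nordam}. For a film with two uncorrelated rough faces, Soubret, Berginc and Bourrely \cite{SBB} carried the development of Rice \cite{Rice} to fourth order under the Rayleigh hypothesis. They found numerically that paths entering at one face and leaving at the other contribute to the peak as much as the usual ones. Later perturbative studies of several interfaces \cite{Demir,Sanam} also stop at a fixed order.

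A fixed order is adequate only if absorption damps the guided waves much faster than roughness does, and the resonant fourth-order term is infinite for a lossless film. The diagrammatic theories remove this divergence, but they discard diagrams without estimating them. Proofs are available for volume disorder. Transport has been derived for the random Schr\"odinger equation \cite{Spohn,EY,BDH}, and Wu \cite{Wu} recently obtained polarized transport and the backscattering cone for a pulse in a cloud of particles, over a finite time. We know of no proof for the guided waves of a rough stack. There the problem is stationary, the perturbation is nonlinear in the heights, and a lossless structure supplies no damping to start from.

Our purpose is to give this proof for any number of correlated interfaces, all polarizations, and any ratio of absorption to scattering, including zero. The division into ladder and crossed terms is the one expected from \cite{MMC,MM}. What is new is that it is shown to be exact in the limit, with explicit coefficients for a general stack. We average resolvents by concentration and Gaussian integration by parts, following Black, Drogin and Hern\'andez \cite{BDH}. Two more ideas are needed. First, eliminating the non-guided waves turns radiative leakage into a \emph{deterministic} damping. Second, the Fourier components of the surfaces that couple the incident wave to the guided waves have a negligible effect on their later propagation. Resampling these components, in the spirit of the cavity method for random matrices, makes the field conditionally Gaussian.

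The paper is organized as follows. Section~\ref{Random} describes the surfaces, and Section~\ref{Scattering} the scattering matrix and the guided waves. Section~\ref{Diffuse} states the limit of the diffuse cross-section. It is proved in Sections~\ref{Reduced} and~\ref{Transport}, and applied to the peak in Section~\ref{Results}. Section~\ref{Conclusion} concludes. The Appendix derives the coefficients.

\section{The random surfaces}\label{Random}

There are $N\ge1$ interfaces $z=z_j+\sigma h_j(x)$, with $x\in\mathbb R^2$ and $z_1>\dots>z_N$. The upper medium is vacuum, $\ep_0=1$. The medium below interface $j$ is nonmagnetic, with permittivity
\begin{equation}
\ep_j+\rmi\sigma^2\ep_j'',\qquad \ep_j\in\mathbb R\setminus\{0\},\qquad \ep_j''\ge0,\qquad \ep_j+\ep_{j-1}\neq0 .
\end{equation}
The substrate is a metal, $\ep_N<0$. These constants and the vacuum wave number $K_0$ are fixed as $\sigma\to0$.

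As in Rice's method, the surfaces are periodic. The cell is a square of area $A=L^2$, with
\begin{equation}\label{L}
L=\sigma^{-2-\tau},\qquad 0<\tau<1/6 .
\end{equation}
The mean free path of a guided wave is of order $\sigma^{-2}$, so the cell contains a diverging number of mean free paths. With $\LL=(2\pi/L)\mathbb Z^2$, the heights are real, centered and jointly Gaussian:
\begin{equation}
h_j(x)=A^{-1/2}\sum_{q\in\LL}\hat h_j(q)e^{\rmi q\cdot x},\qquad
\EE\,\hat h_i(q)\overline{\hat h_j(q')}=\delta_{qq'}W_{ij}(q).
\end{equation}
Here $W(q)=\overline{W(-q)}$ is any nonnegative Hermitian matrix of Schwartz functions. Ref.~\cite{SBB} corresponds to $N=2$ and a diagonal Gaussian $W$. We write $\zeta_\nu$ for the $3N$ fields $h_j,\nabla h_j$, and set $C_{\nu\nu'}(x-y)=\EE\,\zeta_\nu(x)\zeta_{\nu'}(y)$. Repeated indices $\nu,\nu'$ are summed.

\section{The scattering matrix}\label{Scattering}

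Let $u=(E,H)$ and $Mu=(\rmi\operatorname{curl}H,-\rmi\operatorname{curl}E)$, in units where the vacuum impedance is one. A change of variables that flattens the interfaces (see the Appendix) turns Maxwell's equations exactly into
\begin{equation}\label{Max}
(M-K_0\mathsf B_0)u=\cV u,\qquad
\cV=\sigma V+\sigma^2\big(\zeta_\nu\zeta_{\nu'}b_{\nu\nu'}+\rmi K_0\ep''P_E\big)+O(\sigma^3),\qquad V=\zeta_\nu b_\nu .
\end{equation}
Here $\mathsf B_0=\operatorname{diag}(\ep(z),1)$ describes the flat lossless stack and $P_E$ projects on $E$. The $b$'s are bounded real symmetric matrix functions of $z$ that do not mix $E$ and $H$. The perturbation $\cV$ is a multiplication operator that vanishes above some height $z_*$. We regard fields as functions of $x$ with values in $\hh=L^2((-\infty,z_*);\mathbb C^6)$. Norms $\|\cdot\|_q$ and scalar products over the cell use the measure $\rmd^2x/A$, and $\|\cdot\|=\|\cdot\|_2$.

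A \emph{state} is a solution $\chi(z)e^{\rmi k\cdot x}$ of the flat lossless problem, and its flux is $2\operatorname{Re}(E\times\overline H)$. Time reversal $\Theta(E,H)=(\overline E,-\overline H)$ maps states to states. An incident state $\psi_\alpha$ is produced by a plane wave of unit vertical flux, with momentum $|p_\alpha|<K_0$ and any polarization. For the guided states we make the following generic assumption.

\medskip\noindent
(H1) \emph{The TE and TM dispersion functions of the flat lossless stack do not vanish at $|k|=K_0$. Their zeros $k_m>K_0$ are simple and distinct.}
\medskip

Let $\cK$ be the union of the circles $|s|=k_m$, with the measure $\rmd\mu=(\text{arc length})/2\pi$. For $s\in\cK$ let $\varphi_s$ be the guided state whose flux, integrated over $z$, is a unit vector $v(s)=\pm s/|s|$. We choose the $\varphi_s$ on each circle to be rotations of one another. Let $\Omega$ be the union of thin disjoint annuli $||k|-k_m|\le\delta_0$ lying outside the disc $|k|\le K_0$. On $\Omega$ put $d(k)=\pm(|k|-k_m)$, with the sign such that $\nabla d=v$, and extend $\varphi_k$ as a constant along each radius.

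The outgoing inverse $G_0$ of $M-K_0\mathsf B_0$ is a Fourier multiplier with symbol
\begin{equation}\label{g}
g(k)=1_\Omega(k)\frac{\varphi_k\varphi_k^*}{d(k)}+g_r(k),\qquad
\im g_r(k)=\tfrac12\,1_{|k|<K_0}\sum_{\alpha:\,p_\alpha=k}\psi_\alpha\psi_\alpha^* .
\end{equation}
The sum is over two orthogonal polarizations, and $g_r$ is bounded on $\hh$ and piecewise continuous in $k$ (see the Appendix). If necessary we move $L$ slightly, so that $\LL$ misses $\cK$ and the circle $|k|=K_0$.

The total field solves $u_\alpha=\psi_\alpha+G_0\cV u_\alpha$. Take $p,p_0\in\LL$, an incident state $\alpha$ of momentum $p_0$, and an incident state $\beta$ of momentum $-p$. By Green's formula, the flux-normalized amplitude of the outgoing wave obtained by time-reversing the plane wave $\beta$ is
\begin{equation}\label{R}
R_{\beta\alpha}=R^{\rm flat}_{\beta\alpha}+\rmi\langle\Theta\psi_\beta,\cV u_\alpha\rangle,
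\qquad
\delta R_{\beta\alpha}=\rmi\langle\Theta u_\beta,\delta\cV\,u_\alpha\rangle .
\end{equation}
The second formula gives the variation under a change of the surfaces. It follows from the reciprocity relations $\Theta G_0\Theta=G_0^*$ and $\Theta\cV\Theta=\cV^*$. Energy conservation gives $|R_{\beta\alpha}|\le1$. On the event that interfaces cross or the solution is not unique, we give $R_{\beta\alpha}$ any value of modulus at most one. We shall see that this event has probability $O(\sigma^\infty)$.

To first order, interface $j$ couples two states $\chi,\chi'$ through the known coefficient \cite{Johnson}
\begin{equation}\label{c}
c_j(\chi,\chi')=K_0(\ep_j-\ep_{j-1})\left[\overline{E}_\parallel\cdot E'_\parallel+\frac{\overline{D}_zD'_z}{\ep_j\ep_{j-1}}\right]_{z=z_j},\qquad D_z=\ep E_z .
\end{equation}

\section{Diffuse cross-section}\label{Diffuse}

Let $\alpha,\alpha'$ have momentum $p_0$, let $\beta,\beta'$ have momentum $-p$, and let $\theta$ be the scattering angle. The entries of the incoherent bistatic (Mueller) matrix are linear combinations of
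\begin{equation}
\gamma^{\rm incoh}_{\beta\alpha,\beta'\alpha'}(p|p_0)=\frac{K_0^2\cos\theta}{(2\pi)^2}\,A\,\Cov(R_{\beta\alpha},R_{\beta'\alpha'}),
\qquad \Cov(X,X')=\EE X\overline{X'}-\EE X\,\overline{\EE X'} .
\end{equation}
For $s,s'\in\cK$, and incident states $\alpha,\alpha'$ of equal momentum, define the source and the scattering kernel
\begin{align}
f_{\alpha\alpha'}(s)&=\sum_{ij}c_i(\varphi_s,\psi_\alpha)\,W_{ij}(s-p_\alpha)\,\overline{c_j(\varphi_s,\psi_{\alpha'})},\\
w(s,s')&=\sum_{ij}c_i(\varphi_s,\varphi_{s'})\,W_{ij}(s-s')\,\overline{c_j(\varphi_s,\varphi_{s'})} .
\end{align}
A guided wave is attenuated by absorption, by radiation and by scattering into other guided waves:
\begin{equation}\label{Gamma}
\Gamma(s)=\Gamma_a(s)+\Gamma_r(s)+\int w(s,s')\,\rmd\mu(s'),\qquad
\Gamma_a=2K_0\!\int\!\ep''|E_s|^2\rmd z,\qquad
\Gamma_r=\int_{|k|<K_0}\!\frac{\rmd^2k}{(2\pi)^2}\sum_{\alpha:\,p_\alpha=k}f_{\alpha\alpha}.
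\end{equation}
Our last assumption is that no guided wave is perfectly trapped.

\medskip\noindent
(H2) $\Gamma_a+\Gamma_r>0$ \emph{on} $\cK$.
\medskip

This holds if some medium absorbs. It also holds without absorption if $\ep_1\ne1$ and $W(q)$ is positive definite for all $q$ (see the Appendix).

Let $\cW$ be the integral operator with kernel $w$ on $(\cK,\mu)$. For $0\le t\le1$ and $Q\in\mathbb R^2$ put
\begin{equation}
T_{t,Q}=(\Gamma+\rmi Q\cdot v-t\cW)^{-1},\qquad T_Q=T_{1,Q},\qquad (f,f')=\int f(-s)f'(s)\,\rmd\mu(s).
\end{equation}
By (H2), the Neumann series in $\cW$ converges uniformly. Reciprocity gives $\Gamma(-s)=\Gamma(s)$ and $w(s,s')=w(s',s)=w(-s,-s')$. Since $v$ is odd,
\begin{equation}\label{sym}
(T_{t,Q}f,f')=(f,T_{t,-Q}f').
\end{equation}

\begin{theorem}\label{main}
Assume (H1) and (H2), and let $\sigma\to0$. Suppose that $p,p_0\in\LL$ converge to points of the open disc $|k|<K_0$, that the polarization vectors converge, and that $(p+p_0)/\sigma^2\to Q\in\mathbb R^2\cup\{\infty\}$. Then
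\begin{equation}\label{limit}
\sigma^{-2}\gamma^{\rm incoh}_{\beta\alpha,\beta'\alpha'}(p|p_0)\longrightarrow\frac{K_0^2\cos\theta}{(2\pi)^2}\left[I^S+I^L+I^C(Q)\right],
\end{equation}
where, with the limiting states,
\begin{align}
I^S&=\sum_{ij}c_i(\Theta\psi_\beta,\psi_\alpha)\,W_{ij}(p-p_0)\,\overline{c_j(\Theta\psi_{\beta'},\psi_{\alpha'})},\\
I^L&=(f_{\beta\beta'},T_0f_{\alpha\alpha'}),\qquad
I^C(Q)=(f_{\beta\alpha'},T_Qf_{\alpha\beta'}),\qquad I^C(\infty)=0 .
\end{align}
\end{theorem}

For finite $Q$ all four limiting states have the same momentum, so $I^C$ is well defined. Any sequence of directions that stays away from grazing has a subsequence of the above kind. The theorem therefore describes the whole angular distribution.

\section{Reduced equation for the guided waves}\label{Reduced}

\subsection{Tools}

We write $X\prec\sigma^a$ if, for all $\vartheta,D>0$, the probability of $|X|>\sigma^{a-\vartheta}$ is at most $\sigma^D$ for small $\sigma$. This relation survives a supremum over polynomially many indices. By a net argument, it also survives a supremum over $x$ when the $x$-derivative is polynomially bounded. For example, $\zeta$ and its derivatives are $\prec1$ uniformly in $x$. The relation passes to moments when all moments are polynomially bounded, as they are for every variable that we average.

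Let $\xi$ be the independent real standard Gaussians that generate $h$. Put $\xi_t=t\xi+\sqrt{1-t^2}\,\xi''$, where $\xi''$ is an independent copy. We use four standard facts.

(G1) A centered Gaussian $n\times n$ matrix $Z$ exceeds $r$ in norm with probability at most $2n\,e^{-r^2/2\varsigma}$, where $\varsigma=\max(\|\EE ZZ^*\|,\|\EE Z^*Z\|)$ \cite{Tropp}.

(G2) For polynomials in $\xi$ of fixed degree with values in a Hilbert space, all moments are equivalent \cite{NP}.

(G3) For $q\ge1$, $\EE|F-\EE F|^q\le C_q\,\EE|\nabla F|^q$ \cite{Pisier}.

(G4) $\Cov(F,F')=\int_0^1\EE\,\nabla F(\xi)\cdot\overline{\nabla F'(\xi_t)}\,\rmd t$ \cite{NP}.

Since the spectrum of $\zeta$ is bounded, a deterministic $J$ satisfies
\begin{equation}\label{basic}
\EE\Big|\avg\zeta_\nu J_\nu\Big|^2\lesssim A^{-1}\|J\|^2 .
\end{equation}
Equivalently, if $\delta F=\avg\delta\zeta_\nu J_\nu$, then $|\nabla F|^2\lesssim A^{-1}\|J\|^2$.

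For amplitudes $a\in\ell^2(\Omega\cap\LL)$ let $\Phi a=\sum_ka(k)\varphi_ke^{\rmi k\cdot x}$. Let $\Lambda$ be multiplication by $\lambda(k)=(|d(k)|+\sigma^2)^{-1/2}$. Since $1/L\ll\sigma^2$,
\begin{equation}\label{lam}
\|\Lambda\|\le\sigma^{-1},\qquad A^{-1}\sum\lambda^2\prec1,\qquad A^{-1}\sum\lambda^4\lesssim\sigma^{-2}.
\end{equation}
The first lemma is a form of the classical $L^4$ estimate for the circle \cite{Zygmund}.

\begin{lemma}\label{geo}
Consider two annuli with radii of order one, widths $\sigma^2\le\eta\le\eta'$, and centers at distance $D$. They share $\lesssim A\eta(\eta'/D)^{1/2}$ points of $\LL$. Moreover,
\begin{equation}\label{L4}
\|\Phi a\|_4\lesssim A^{1/4}\sigma^{-1/4}\|\Lambda^{-1}a\| .
\end{equation}
\end{lemma}

\pf On a circle of radius $r$ about the first center, the squared distance to the second is $r^2+D^2-2rD\cos\phi$. So $\cos\phi$ is confined to an interval of length $O(\eta'/D)$, and $\phi$ to a set of measure $O((\eta'/D)^{1/2})$. Thickening the annuli by the lattice spacing changes only constants. This gives the count.

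Now let $a$ be supported in one quadrant of one annulus, where $|d|+\sigma^2\sim\eta$. A sum $q=k+k'$ of two points of the support has $|q|\gtrsim1$, so it has $\lesssim A\eta^{3/2}$ such representations. Plancherel's formula for $\Phi a\otimes\Phi a$ and the Cauchy--Schwarz inequality give
\[
\|\Phi a\|_4\lesssim A^{1/4}\eta^{3/8}\|a\|\lesssim A^{1/4}\eta^{-1/8}\|\Lambda^{-1}a\| .
\]
Sum over the quadrants, the annuli and the dyadic $\eta\ge\sigma^2$.\eop

\subsection{Leakage as a deterministic damping}

Let $G_r$ be the multiplier with symbol $g_r$. Since $\|\cV\|\prec\sigma$, we may define $\cU=\cV(1-G_r\cV)^{-1}$. By (\ref{g}), the equation $u=\psi+G_0\cV u$ is equivalent to
\begin{equation}\label{red}
u=(1-G_r\cV)^{-1}(\psi+\Phi a),\qquad (d-\Phi^*\cU\Phi)a=\Phi^*\cU\psi .
\end{equation}
Up to an operator of norm $\prec\sigma^3$, we have $\cU=\sigma V+\sigma^2U$, where
\begin{equation}
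U=\rmi K_0\ep''P_E+\zeta_\nu X_{\nu\nu'}\zeta_{\nu'},\qquad X_{\nu\nu'}=b_{\nu\nu'}+b_\nu G_rb_{\nu'} .
\end{equation}
By stationarity, $\Sigma_r=\EE\,\Phi^*U\Phi$ is diagonal. Its entry $\Sigma_r(k)$ is a Riemann sum over an intermediate momentum. It extends to a function on $\Omega$ with bounded Lipschitz norm, and converges uniformly as $\sigma\to0$. By (\ref{g}) and (\ref{c}), the limit of $2\im\Sigma_r$ on $\cK$ is $\Gamma_a+\Gamma_r$. This imaginary part does not depend on $\delta_0$. By (H2) we can therefore fix $\delta_0$ so that $\im\Sigma_r\ge c>0$ on $\Omega$ for small $\sigma$. Put
\begin{equation}
\tV=\Phi^*V\Phi,\qquad \mathsf H=d-\sigma^2\Sigma_r-\sigma\tV,\qquad G=\mathsf H^{-1},\qquad d-\Phi^*\cU\Phi=\mathsf H-\cE .
\end{equation}
As $\tV$ is Hermitian, $\im G\ge0$ and $\|G\|\le(c\sigma^2)^{-1}$ for \emph{every} realization, even without absorption.

\begin{lemma}\label{apriori}
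We have $\|\Lambda^{-1}G\Lambda^{-1}\|\prec1$ and $\|\Lambda\cE\Lambda\|\prec\sigma$. Consequently (\ref{red}) has a unique solution outside an event of probability $O(\sigma^\infty)$, and
\begin{equation}\label{a}
\|\Lambda^{-1}(a-\sigma G\Phi^*V\psi)\|\prec\sigma^2,\qquad \|\Lambda^{-1}a\|\prec\sigma .
\end{equation}
\end{lemma}

\pf Fix a small $\vartheta>0$, and let $\eta=\sigma^{2-2\vartheta}$ and $\Lambda_1=(|d|+\eta)^{-1/2}\le\Lambda$. Apply (\ref{basic}) to each component of $\Lambda_1\tV\Lambda_1a$. This shows that the matrix $\Lambda_1\tV\Lambda_1$ has $\varsigma\lesssim\eta^{-1}A^{-1}\sum\lambda^2$. Hence $\|\Lambda_1\sigma\tV\Lambda_1\|\prec\sigma^\vartheta$ by (G1). A Neumann series about $d-\rmi\eta$ now shows that $G_1=(\mathsf H-\rmi\eta)^{-1}$ satisfies $\|\Lambda_1^{-1}G_1\Lambda_1^{-1}\|\lesssim1$ with probability $1-O(\sigma^\infty)$. The identity
\[
G=G_1-\rmi\eta G_1^2-\eta^2G_1GG_1
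\]
then gives $\|\Lambda_1^{-1}G\Lambda_1^{-1}\|\lesssim\eta/\sigma^2=\sigma^{-2\vartheta}$. Since $\Lambda^{-1}\le\Lambda_1^{-1}$ and $\vartheta$ is arbitrary, the first bound follows.

The cubic remainder of $\cU$ contributes $\prec\sigma^3\|\Lambda\|^2\le\sigma$ to $\Lambda\cE\Lambda$. It remains to show that $\|\Lambda\Phi^*(U-\EE U)\Phi\Lambda\|\prec\sigma^{-1}$. We omit the indices $\nu$. If $\zeta'$ is an independent copy of $\zeta$, then $\zeta_\pm=(\zeta\pm\zeta')/\sqrt2$ are independent and
\[
\zeta X\zeta-\zeta'X\zeta'=\zeta_+X\zeta_-+\zeta_-X\zeta_+ .
\]
By Jensen's inequality it is enough to bound $Z=\Lambda\Phi^*\zeta Z_1$, where $Z_1=X\zeta'\Phi\Lambda$. Clearly $\|Z_1\|\prec\sigma^{-1}$. The column $k$ of $Z_1$ is $\lambda(k)y_k$, where $y_k=X\zeta'\varphi_ke^{\rmi k\cdot x}$ is a smooth Gaussian field of bounded variance. So $\sup_k\|y_k\|_\infty\prec1$. Condition on $\zeta'$. For a unit vector $a$, (\ref{basic}) gives
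\[
\EE\|Za\|^2\lesssim A^{-1}\sum\lambda^2\,\|Z_1\|^2,\qquad
\EE\|Z^*a\|^2\lesssim A^{-1}\sum_k\lambda(k)^2\|y_k\|_\infty^2\|\Phi\Lambda a\|^2 .
\]
Both are $\prec\sigma^{-2}$, and (G1) proves the claim.

The two bounds show that $\mathsf H-\cE$ is invertible and that $\|\Lambda^{-1}[(\mathsf H-\cE)^{-1}-G]\Lambda^{-1}\|\prec\sigma$. The momentum of $\psi$ is not in $\Omega$. Hence the components of $\Phi^*V\psi$ and $\Phi^*U\psi$ are centered, and by Wick's formula their variances are $O(A^{-1})$. By (G2) and (\ref{lam}),
\[
\|\Lambda\Phi^*V\psi\|\prec1,\qquad \|\Lambda\Phi^*(\cU-\sigma V)\psi\|\prec\sigma^2 ,
\]
and (\ref{a}) follows.\eop

\subsection{Resampling}

Let $\delta=\sigma^{4/3}$. Let $\cQ$ be the symmetric set of $q\in\LL$ such that one of the four points $p_0\pm q$, $-p\pm q$ lies in $\{k\in\Omega:|d(k)|\le\delta\}$. Split $V=V_e+V_b$, where $V_e$ contains the Fourier components of $h$ in $\cQ$. The two parts are independent. Let $V_e'$ be an independent copy of $V_e$, and let $G'$ be the operator $G$ built from $V_e'+V_b$. Then $G'$ has the law of $G$ and is independent of $V_e$. For an incident state of momentum $p_0$ or $-p$, put
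\begin{equation}\label{u1}
u^1=\sigma\,\Phi\,G'\,\Phi^*V_e\psi .
\end{equation}
Given $G'$, these fields are jointly Gaussian and centered.

\begin{lemma}\label{gauss}
We have $\|u^1\|_4\prec1$ and $\|u-\psi-u^1\|_4\prec\sigma^{1/12-\tau/2}$.
\end{lemma}

\pf The profiles $\varphi_k$ span a finite-dimensional space $\hh_0$. For a unit vector $e\in\hh_0$ put
\begin{equation}\label{delta}
\delta_{x,e}(k)=A^{-1/2}e^{-\rmi k\cdot x}\langle\varphi_k,e\rangle_\hh,\qquad\text{so that}\qquad\|\Lambda\delta_{x,e}\|\prec1 .
\end{equation}
Given $G'$, the variance of $\langle e,u^1(x)\rangle_\hh$ is $\lesssim\sigma^2\|G'^*\delta_{x,e}\|^2\prec1$. This gives the first bound. The second takes three steps.

\emph{Step 1: $G$ is close to $G'$.} For $Z=\Lambda\Phi^*V_e\Phi\Lambda$, the matrix $\EE Z^2$ is diagonal by stationarity. Its entries are
\[
\lesssim\lambda(k)^2A^{-1}\sum_{k'}\lambda(k')^2\,1_\cQ(k-k').
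\]
The set $k-\cQ$ consists of annuli of width $2\delta$ centered at $k\pm p_0$ and $k\pm p$. These centers stay away from the origin, because $\Omega$ lies outside the disc. Slice $\Omega$ into annuli of width $\sigma^2$ and apply Lemma~\ref{geo}: the entries are $\prec\sigma^{-2}\delta^{1/2}$. Thus $\sigma\|Z\|\prec\delta^{1/4}=\sigma^{1/3}$ by (G1). The resolvent identity gives $\|\Lambda^{-1}(G-G')\Lambda^{-1}\|\prec\sigma^{1/3}$.

\emph{Step 2: $V_b$ is a weak source.} The vector $a_2=\sigma d^{-1}\Phi^*V_b\psi$ is supported where $|d|>\delta$, and $A^{-1}\sum_{|d|>\delta}d^{-2}\lesssim\delta^{-1}$. Hence the Gaussian field $\Phi a_2$ satisfies $\|\Phi a_2\|_4\prec\sigma\delta^{-1/2}=\sigma^{1/3}$. Also
\[
\sigma G\Phi^*V_b\psi=a_2+G(\sigma^2\Sigma_ra_2+\sigma\tV a_2).
\]
We have $\|\Lambda\sigma^2\Sigma_ra_2\|\prec\sigma^3/\delta=\sigma^{5/3}$. The components of $\tV a_2$ are quadratic in $\xi$. They are centered, because the momentum of $\psi$ is not in $\Omega$, and their variances are $\lesssim\sigma^2/(A\delta)$. So $\|\Lambda\sigma\tV a_2\|\prec\sigma^2\delta^{-1/2}=\sigma^{4/3}$.

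Combining this with (\ref{a}) and Step 1, we get $\Phi a=u^1+\Phi a_2+\Phi a_3$ with $\|\Lambda^{-1}a_3\|\prec\sigma^{4/3}$. Since $A^{1/4}=\sigma^{-1-\tau/2}$, (\ref{L4}) gives $\|\Phi a_3\|_4\prec\sigma^{1/12-\tau/2}$.

\emph{Step 3: the non-guided part.} Let $u^0=\psi+\Phi a$. This field is band-limited and $\|u^0\|\prec1$. By (\ref{red}), $\|u-u^0\|\prec\sigma$. Also $u-u^0=\sigma G_rVu^0+r$, where $r$ is $\prec\sigma^2$ in the Sobolev space $H^2$ in $x$. Hence $\|r\|_\infty\prec A^{1/2}\sigma^2=\sigma^{-\tau}$.

The Gaussian fields $G_rV\psi$ and $G_rV\varphi_ke^{\rmi k\cdot x}$ are uniformly $\prec1$. Moreover $\sum|a(k)|\le(\sum\lambda^2)^{1/2}\|\Lambda^{-1}a\|\prec A^{1/2}\sigma$. So $\|\sigma G_rVu^0\|_\infty\prec\sigma^{-\tau}$ as well. Interpolation between $L^2$ and $L^\infty$ gives $\|u-u^0\|_4\prec\sigma^{(1-\tau)/2}$.\eop

\section{Transport of the guided waves}\label{Transport}

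\subsection{Products of two propagators}

For a matrix $X$ on $\Omega\cap\LL$, the operator $\Phi X\Phi^*$ has the following kernel with respect to $\rmd^2y$:
\begin{equation}
\check X(x,y)=A^{-1}\sum_{k,k'}X(k,k')\,\varphi_k\varphi_{k'}^*\,e^{\rmi k\cdot x-\rmi k'\cdot y}.
\end{equation}
Its entries on $\hh_0$ are $\langle\delta_{x,e},X\delta_{y,e'}\rangle$. Let $\cS[X]=\EE\,\tV X\tV$, where $X$ is held fixed in the average. This is $\Phi^*(\cdot)\Phi$ applied to the operator with kernel $C_{\nu\nu'}(x-y)b_\nu\check X(x,y)b_{\nu'}$. Since $C$ is integrable,
\begin{equation}\label{S}
\|\cS[X]\|\lesssim\sup_{x,y}\|\check X(x,y)\| .
\end{equation}

Let $G^\sharp$ be either $G(\xi_t)^*$ (the \emph{conjugate case}) or $G(\xi)$, in which case we set $t=1$. Let $\Pi$ be a deterministic matrix whose only nonzero entries are $\Pi(k,k-\kappa)=\pi(k)$, with $\pi$ bounded. Put $Y=\sigma^2G\,\Pi\,G^\sharp$.

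\begin{lemma}\label{two}
Uniformly in $x,y,t$, we have $\check Y-\EE\check Y\prec\sigma^{1/2}$, and $\EE\check Y$ is bounded.

(i) If $|\kappa|/\sigma^2\to\infty$, then $\EE\check Y\to0$ uniformly.

(ii) Suppose that $\kappa/\sigma^2\to Q$, and that $\pi-f\to0$ uniformly on $\{|d|\le\delta\}$ for a continuous function $f$. In the conjugate case, uniformly for bounded $x-y$,
\begin{equation}\label{Ylim}
e^{-\rmi\kappa\cdot y}\,\EE\check Y(x,y)\to\int(T_{t,Q}f)(s)\,\varphi_s\varphi_s^*\,e^{\rmi s\cdot(x-y)}\,\rmd\mu(s).
\end{equation}
In the other case the limit is zero.
\end{lemma}

\pf \emph{Concentration.} By Lemma~\ref{apriori} and $\sigma^2\|\Lambda\|^2\le1$, both $X=G$ and $X=Y$ satisfy $\|\Lambda^{-1}X\Lambda^{-1}\|\prec1$. Their variations are sums of terms $\sigma X_1\,\delta\tV\,X_2$, where $X_1,X_2\in\{G,G^\sharp,Y\}$. By (\ref{basic}), (\ref{L4}) and (\ref{delta}), the gradient of an entry of $\check X$ is a sum of terms bounded by
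\[
C\sigma A^{-1/2}\|\Phi X_1^*\delta_{x,e}\|_4\|\Phi X_2\delta_{y,e'}\|_4\prec\sigma A^{-1/2}(A^{1/4}\sigma^{-1/4})^2=\sigma^{1/2}.
\]
So (G3) gives $\check X-\EE\check X\prec\sigma^{1/2}$. By (\ref{S}), $\|\cS[X-\EE X]\|\prec\sigma^{1/2}$.

\emph{One propagator.} Gaussian integration by parts in $\mathsf HG=1$ gives
\[
(d-\sigma^2\Sigma)\,\EE G=1+\sigma^2\,\EE\big(\cS[G-\EE G]\,G\big),\qquad \Sigma=\Sigma_r+\cS[\EE G].
\]
By stationarity $\EE G$ is diagonal, and
\[
\Sigma(k)=\Sigma_r(k)+A^{-1}\sum_{k'}w(k,k')\,\EE G(k').
\]
Here $w(k,k')=A\,\EE|\tV(k,k')|^2$ is a Lipschitz function on $\Omega\times\Omega$ that extends the kernel of Section~\ref{Diffuse}. Thus $\im\Sigma\ge c$, and the Lipschitz norm of $\Sigma$ is $\prec1$. Hence $\bG=(d-\sigma^2\Sigma)^{-1}$ satisfies $|\bG|\prec\lambda^2$ and $|\EE G-\bG|\prec\sigma^{1/2}\lambda^2$.

Consider $A^{-1}\sum_{k'}w(k,k')\bG(k')$. Replacing $\Sigma(k')$ by its value at the nearest point of $\cK$ changes this sum by $\prec\sigma^2$. Replacing the sum by an integral changes it by $\prec L^{-1}\sigma^{-2}=\sigma^\tau$. The radial integral then converges to that of $w/(d-\rmi0)$. So $\Sigma$ converges uniformly on $\Omega$ to a continuous function, and $|\bG|\lesssim\lambda^2$. Twice the imaginary part of the limit is
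\[
\Gamma(k):=\lim2\im\Sigma_r(k)+\int w(k,s')\,\rmd\mu(s').
\]
This extends (\ref{Gamma}) to $\Omega$, and for some $c'>0$ it satisfies
\begin{equation}\label{albedo}
\int w(k,s')\,\rmd\mu(s')\le(1-c')\,\Gamma(k).
\end{equation}

\emph{Two propagators.} Integration by parts in $\mathsf HY=\sigma^2\Pi G^\sharp$ gives
\[
(d-\sigma^2\Sigma)\,\EE Y=\sigma^2(\Pi+t\,\cS[\EE Y])\,\EE G^\sharp+\sigma^2\,\EE\big(\cS[G-\EE G]\,Y+t\,\cS[Y-\EE Y]\,G^\sharp\big).
\]
By stationarity, $\EE Y$ and $\Pi+t\,\cS[\EE Y]$ have nonzero entries only at $(k,k-\kappa)$. Call these entries $y(k)$ and $F(k)$. Let $\bG^\sharp$ be the complex conjugate of $\bG$ in the conjugate case, and $\bG$ itself otherwise. The concentration bounds give
\begin{equation}\label{y}
\big|y(k)-\sigma^2\bG(k)\bG^\sharp(k-\kappa)F(k)\big|\prec\sigma^{1/2}\lambda(k)\lambda(k-\kappa).
\end{equation}
By (\ref{lam}), $A^{-1}\sum_k$ of the right side tends to zero. Hence, uniformly in $k$,
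\begin{equation}\label{F}
F=\pi+t\,\cP F+o(1),\qquad \cP F(k)=\frac{\sigma^2}A\sum_{k'}w_\kappa(k,k')\,\bG(k')\bG^\sharp(k'-\kappa)F(k').
\end{equation}
The kernel $w_\kappa(k,k')=A\,\EE\,\tV(k,k')\tV(k'-\kappa,k-\kappa)$ is bounded and piecewise Lipschitz, and tends to $w$ as $\kappa\to0$.

In case (i), $\sigma^2A^{-1}\sum_k\lambda(k)^2\lambda(k-\kappa)^2\to0$. Indeed, the terms with $|d(k)|>n\sigma^2$ or $|d(k-\kappa)|>n\sigma^2$ contribute $O(n^{-1/2})$, by the Cauchy--Schwarz inequality. For fixed $n$ the other terms number $o(A\sigma^2)$, by Lemma~\ref{geo}, and so contribute $o(1)$. Thus $\cP\to0$ in the supremum norm, $F$ is bounded, and $A^{-1}\sum|y|\to0$.

In case (ii), put $d(k)=\sigma^2r$, and let $s\in\cK$ be the point nearest to $k$. The lattice spacing is $o(\sigma^2)$, and the summand is dominated by $C/(1+r^2)$ in this variable. The sums therefore converge to integrals. The radial integral is
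\[
\int\frac{\rmd r}{(r-\Sigma)(r-Q\cdot v-\overline\Sigma)}=\frac{2\pi}{\Gamma+\rmi Q\cdot v}
\]
in the conjugate case. In the other case it is zero, because both poles lie on the same side of the real axis. So for equicontinuous bounded $F_1$,
\begin{equation}\label{pole}
\frac{\sigma^2}A\sum_kF_1(k)\,\bG(k)\bG^\sharp(k-\kappa)-\int\frac{F_1(s)\,\rmd\mu(s)}{\Gamma(s)+\rmi Q\cdot v(s)}\to0
\end{equation}
in the conjugate case, while the sum tends to zero in the other.

Now use $2|\bG(k)\bG^\sharp(k-\kappa)|\le|\bG(k)|^2+|\bG(k-\kappa)|^2$, then (\ref{pole}) with $\kappa=0$, then (\ref{albedo}). This shows that $\cP$ has norm at most $1-c'+o(1)$ for the norm $\sup|F/\Gamma|$. So $F$ is bounded, and $\cP F$ is equicontinuous near $\cK$. In the non-conjugate case (\ref{y}) now gives the limit zero.

In the conjugate case, (\ref{F}) and (\ref{pole}) show that any subsequential limit of $F$ on $\cK$ solves
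\[
F=f+t\,\cW\big[F/(\Gamma+\rmi Q\cdot v)\big].
\]
Hence $F/(\Gamma+\rmi Q\cdot v)=T_{t,Q}f$, and (\ref{y}) and (\ref{pole}) give (\ref{Ylim}). Finally, every sequence has a subsequence along which $\kappa/\sigma^2$ converges or tends to infinity. In both cases $F$ is bounded, so $\EE\check Y$ is bounded by (\ref{y}) and (\ref{lam}).\eop

\subsection{Proof of Theorem~\ref{main}}

Fix a small $\vartheta$. Consider the event on which $\zeta$, its first two derivatives, $\|\Lambda^{-1}G\Lambda^{-1}\|$ and $\sigma^{-1}\|\Lambda\cE\Lambda\|$ are at most $\sigma^{-\vartheta}$. Its probability is $1-O(\sigma^\infty)$. For a large constant $n$, these bounds persist up to a factor two within distance $\sigma^n$ of the event in $\xi$. On that neighborhood $R$ and $\nabla R$ are polynomially bounded. We multiply $R$ by a cutoff with Lipschitz constant $\sigma^{-n}$, equal to one on the event and zero outside the neighborhood. This allows us to apply (G4), and changes all the averages below by $O(\sigma^\infty)$.

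By (\ref{R}) and (\ref{Max}), $\delta R_{\beta\alpha}=\rmi\sigma\avg\delta\zeta_\nu J_\nu$. The density $J_\nu$ equals $\langle\Theta u_\beta,b_\nu u_\alpha\rangle_\hh$ up to a term $\prec\sigma|u_\alpha||u_\beta|$. Lemma~\ref{gauss}, H\"older's inequality and $\tau<1/6$ let us replace it, with an $L^2$ error $o(1)$, by
\[
J_\nu=\big\langle\Theta(\psi_\beta+u^1_\beta),\,b_\nu(\psi_\alpha+u^1_\alpha)\big\rangle_\hh .
\]
This expression is bilinear and symmetric in the two fields. Let $J'$ be the same expression for $\alpha',\beta'$, evaluated on a $t$-correlated copy of the triple $(V_e,V_b,V_e')$. Then (G4) gives
\begin{equation}\label{cov}
\frac A{\sigma^2}\Cov(R_{\beta\alpha},R_{\beta'\alpha'})=\int_0^1\rmd t\,\frac1A\iint\rmd^2x\,\rmd^2y\;C_{\nu\nu'}(x-y)\,\EE\,J_\nu(x)\overline{J'_{\nu'}(y)}+o(1).
\end{equation}

Condition on $G'$ and its copy. The four fields $u^1$ are then jointly Gaussian, and Wick's formula applies. By (\ref{u1}), the covariance of a field of $J$ with a field of $J'$ is $t\check Y(x,y)$, in the conjugate case of Lemma~\ref{two}. The shift $\kappa$ is the difference of the two incident momenta. The symbol $\pi$ is $A$ times the covariance of the two sources $\Phi^*V_e\psi$ at $t=1$. On $\{|d|\le\delta\}$ the restriction to $\cQ$ has no effect, so for $\kappa\to0$ the function $f$ of the lemma is the source $f$ of Section~\ref{Diffuse}.

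Reciprocity gives $\Theta u^1_\beta=\sigma\Phi G'^*\Phi^*V_e\Theta\psi_\beta$. So the pairing of $u^1_\alpha$ with $u^1_\beta$ inside $J$ is the non-conjugate case, with $\kappa=p_0-p$, and it tends to zero. The same holds inside $J'$. By Lemma~\ref{two}, each remaining covariance may be replaced by its deterministic limit. The integral over $x-y$ converges by domination, and turns $C$ into the spectrum $W$. Three groups of terms remain.

The term with no covariance is $I^S$, independently of $t$.

The terms that pair $\alpha$ with $\alpha'$, or $\beta$ with $\beta'$, or both, have $\kappa=0$. By (\ref{sym}) their sum is
\[
2t\,(f_{\beta\beta'},T_{t,0}f_{\alpha\alpha'})+t^2\,(f_{\beta\beta'},T_{t,0}\cW T_{t,0}f_{\alpha\alpha'})=\frac{\rmd}{\rmd t}\Big[t^2(f_{\beta\beta'},T_{t,0}f_{\alpha\alpha'})\Big].
\]
The argument $-s$ in the pairing $(\cdot,\cdot)$ arises because $\Theta\varphi_s$ is a multiple of $\varphi_{-s}$ by a phase.

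The terms that pair $\alpha$ with $\beta'$, or $\beta$ with $\alpha'$, or both, have $\kappa=p+p_0$ and $\kappa=-(p+p_0)$ respectively. They vanish in the limit if $Q=\infty$. Otherwise the phases $e^{\pm\rmi(p+p_0)\cdot y}$ cancel in each term, and the sum is
\begin{multline*}
t\,(f_{\beta\alpha'},T_{t,Q}f_{\alpha\beta'})+t\,(T_{t,-Q}f_{\beta\alpha'},f_{\alpha\beta'})+t^2\,(T_{t,-Q}f_{\beta\alpha'},\cW T_{t,Q}f_{\alpha\beta'})\\
=\frac{\rmd}{\rmd t}\Big[t^2(f_{\beta\alpha'},T_{t,Q}f_{\alpha\beta'})\Big].
\end{multline*}
Integrating over $t$ in (\ref{cov}) gives $I^S+I^L+I^C(Q)$.\eop

\section{Analytical results}\label{Results}

We now consider intensities, so that $\alpha=\alpha'$ and $\beta=\beta'$, and we assume $I^L>0$.

\emph{Height and width of the peak.} The Neumann series shows that the kernel of $T_Q$ is dominated by the nonnegative kernel of $T_0$. Also $|f_{\alpha\beta}|^2\le f_{\alpha\alpha}f_{\beta\beta}$. By (\ref{sym}) and the Cauchy--Schwarz inequality, $|I^C(Q)|\le I^L$ for all polarizations. In the reciprocal channel $\beta=\alpha$ we have $I^C(0)=I^L$, the relation known for random media \cite{Mish}. The enhancement factor in this channel is therefore
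\begin{equation}\label{enh}
\frac{I^S+2I^L}{I^S+I^L}\in(1,2].
\end{equation}
For $Q\ne0$ we have $|\Gamma+\rmi Q\cdot v|>\Gamma$ almost everywhere, so the maximum at $Q=0$ is strict. By dominated convergence $I^C(Q)\to0$ as $|Q|\to\infty$, so the angular width is of order $\sigma^2$.

At normal incidence $D_z=0$, and a circular polarization vector satisfies $e\cdot e=0$. Then (\ref{c}) gives $I^S=0$ in the reciprocal channel, and the factor (\ref{enh}) is \emph{exactly two for every stack}.

Away from backscattering the limit is $I^S+I^L$, which is continuous in $p$. Thus the relative height of the satellite peaks tends to zero with $\sigma$. This agrees with their weakness in Ref.~\cite{SBB}.

\emph{Paths joining two interfaces.} Take $\beta=\alpha$ and uncorrelated interfaces. Then $f_{\alpha\alpha}=\sum_jf^{(j)}$ with $f^{(j)}=W_{jj}|c_j|^2$, and
\begin{equation}
I^C(Q)=\sum_{ij}P_{ij}(Q),\qquad P_{ij}(Q)=(f^{(i)},T_Qf^{(j)}),\qquad
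P_{ij}(0)\ge\int\frac{f^{(i)}(-s)f^{(j)}(s)}{\Gamma(s)}\,\rmd\mu(s).
\end{equation}
The term $P_{ij}$ collects the paths that enter at interface $j$ and leave at interface $i$, with any number of scatterings in between. At $Q=0$ it equals its own ladder background. Thus the mechanism of Ref.~\cite{SBB} survives at all orders and for every pair of interfaces.

For isotropic spectra and circular polarization at normal incidence, each $f^{(j)}$ is constant on each circle. Since $T_0$ is positive definite on $L^2(\mu)$, we have $\sum_{ij}P_{ij}(0)\le N\sum_jP_{jj}(0)$. The terms $i\neq j$ then supply at most the fraction $1-1/N$ of the peak. Equality holds exactly when all the $f^{(j)}$ coincide.

\emph{Comparison with the fourth order.} Multiply $W$ by a factor $\varpi$. If $\Gamma_a>0$, the term of $I^C$ of order $\varpi^2$ is
\begin{equation}\label{fourth}
\varpi^2\big(f_{\beta\alpha},(\Gamma_a+\rmi Q\cdot v)^{-1}f_{\alpha\beta}\big).
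\end{equation}
This is resonant double scattering, the process retained at fourth order. In the reciprocal channel it diverges at $Q=0$ as $\Gamma_a\to0$. The full expression stays finite. For $\Gamma_a=0$, the quantities $I^S$, $I^L$, $I^C(0)$ and the width are all proportional to $\varpi$. So in a lossless stack the enhancement factor does not depend on the amplitude of the roughness.

Energy is also accounted for. When $\Gamma_a=0$, (\ref{Gamma}) gives $T_0\Gamma_r=1$. Hence
\begin{equation}
\int_{|p|<K_0}\frac{\rmd^2p}{(2\pi)^2}\sum_\beta I^L=(\Gamma_r,T_0f_{\alpha\alpha})=\int f_{\alpha\alpha}\,\rmd\mu ,
\end{equation}
which says that all the power coupled into the guided waves is radiated again.

\emph{Line shape for one guided mode.} Take one mode $k_1$, isotropic spectra, and the reciprocal circular channel at normal incidence. An example is a bare metal with $\ep_1<-1$. Then $f_{\alpha\alpha}$ is a constant $f$. Let $\phi$ be the angle between $s$ and $s'$, and put
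\[
\Gamma_n=\Gamma-\int w(s,s')\cos n\phi\;\rmd\mu(s'),\qquad\text{so that}\qquad\Gamma_0=\Gamma_a+\Gamma_r .
\]
Measure angles from the direction of $Q$. The angular harmonics $F_n=F_{-n}$ of $T_Qf$ satisfy
\[
\Gamma_nF_n\pm\tfrac{\rmi}2|Q|(F_{n-1}+F_{n+1})=f\delta_{n0}.
\]
The finite sections of this system converge, since its Hermitian part is positive definite. Therefore
\begin{equation}\label{cf}
I^C(Q)=\cfrac{k_1f^2}{\Gamma_a+\Gamma_r+\cfrac{|Q|^2/2}{\Gamma_1+\cfrac{|Q|^2/4}{\Gamma_2+\cfrac{|Q|^2/4}{\Gamma_3+\cdots}}}} .
\end{equation}
The height is $k_1f^2/(\Gamma_a+\Gamma_r)$. The double-scattering formula (\ref{fourth}) overestimates it by the factor $1+\Gamma_r/\Gamma_a$.

\section{Conclusion}\label{Conclusion}

We have proved that the diffuse reflection of a weakly rough stack is given by single scattering together with one transport equation for the guided waves. The same equation, with the added term $\rmi Q\cdot v$, gives the backscattering peak. The result holds for any number of correlated interfaces, with or without absorption, and rests on neither the Rayleigh hypothesis nor a selection of diagrams. It confirms at all orders that paths joining two interfaces contribute to the peak.

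The theorem is a limit statement and gives no error bound at a fixed roughness. It is proved for periods in the range (\ref{L}), although the limit does not depend on $\tau$. Larger cells, degenerate guided modes and the size of the satellite peaks are not treated here.

\appendix
\section{Scattering matrix coefficients}

\emph{Flattening.} Let $\chi_j(z)$ be smooth cutoffs with disjoint compact supports, equal to one near $z_j$, and put $\rho=\sigma\sum_jh_j(x)\chi_j(z)$. When $\sigma h$ is small, the map $(x,z)\mapsto(x,z+\rho)$ is a diffeomorphism that takes the planes $z=z_j$ onto the interfaces. It is the identity above some height $z_*$, so it does not change the reflected amplitudes. Pulling back $E$ and $H$ as one-forms preserves the curl equations and multiplies both the permittivity and the permeability by the matrix \cite{Ward}
\begin{equation}
\mathsf A=\begin{pmatrix}(1+\rho_z)\,1_2&-\nabla_x\rho\\-\nabla_x\rho^{T}&(1+|\nabla_x\rho|^2)/(1+\rho_z)\end{pmatrix}.
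\end{equation}
Thus $\cV=K_0\operatorname{diag}\big((\ep+\rmi\sigma^2\ep'')\mathsf A-\ep,\;\mathsf A-1\big)$. This is analytic in $\sigma\zeta$, and its Taylor expansion is (\ref{Max}).

\emph{Coupling of two states.} For states $(E,H)$ and $(E',H')$, including their factors $e^{\rmi k\cdot x}$, consider the mixed stress tensor
\[
\mathsf T_{il}=\ep\,(\overline E_iE'_l+\overline E_lE'_i-\delta_{il}\overline E\cdot E')+\overline H_iH'_l+\overline H_lH'_i-\delta_{il}\overline H\cdot H' .
\]
Maxwell's equations give $\sum_l\partial_l\mathsf T_{il}=0$ in each layer. The linear part of $\mathsf A$ gives the matrix element of $\sigma V$ as $-K_0\sum_l\int\partial_l\rho\,\mathsf T_{zl}$. Integrating by parts in each layer leaves the integral over $x$ of
\[
K_0\sum_j\sigma h_j\,\big[\mathsf T_{zz}(z_j^+)-\mathsf T_{zz}(z_j^-)\big].
\]
The fields $E_\parallel$, $D_z$ and $H$ are continuous, and the electric part of $\mathsf T_{zz}$ is $\overline D_zD'_z/\ep-\ep\,\overline E_\parallel\cdot E'_\parallel$. Its jump gives (\ref{c}).

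\emph{The flat Green's function.} The kernel of $g(k)$ is the usual one for a layered medium \cite{Chew}. It is a bounded multiple of $\delta(z-z')$ plus, for each polarization, a product of two solutions divided by their Wronskian, which is the dispersion function. There is no real zero for $|k|<K_0$, since a purely outgoing solution has zero flux and hence vanishes. By (H1), $g$ is therefore norm-continuous except for simple poles on $\cK$.

As $|k|\to\infty$, the TE Fresnel coefficients tend to zero and the TM ones to $\pm(\ep_j-\ep_{j-1})/(\ep_j+\ep_{j-1})$, which is finite. Round trips through a layer are exponentially small. So there are finitely many poles, and for large $|k|$ the nonlocal part of the kernel is at most $C|k|e^{-|k||z-z'|/2}$. Schur's test then bounds $g$ uniformly.

The residue at a pole is a multiple of $\varphi_s\varphi_s^*$. Over the whole $z$-axis, $\langle\varphi_s,\nabla_kM\,\varphi_s\rangle$ is the integrated flux $v(s)$. Applying $\varphi_s^*$ to $(M-K_0\mathsf B_0)g=1$ thus identifies the polar part as $\varphi\varphi^*/d$.

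For a source $j\in\hh$, Green's formula shows that $2\im\langle j,gj\rangle$ is the radiated flux. This flux vanishes for $|k|>K_0$ and equals $\sum_\beta|\langle\Theta\psi_\beta,j\rangle|^2$ for $|k|<K_0$. The states $\Theta\psi_\beta$ and $\psi_\alpha$ of momentum $k$ are related by the flat reflection matrix, which is unitary. This proves (\ref{g}).

\emph{Assumption (H2).} A guided state does not vanish identically in any medium, so $\Gamma_a>0$ if some $\ep''_j>0$. In the vacuum it is a single evanescent wave, so $E_\parallel(z_1)\neq0$. A TE incident wave has $E(z_1)$ proportional to $(1+r_H)\,\hat z\times\hat k$, where $r_H$ is the flat reflection coefficient. The function $1+r_H$ is meromorphic in the normal wave number and tends to one at large $|k|$, so its zeros are isolated. If $\ep_1\ne1$, then $c_1(\varphi_s,\psi_\alpha)\neq0$ for almost every TE incident wave. Hence $\Gamma_r>0$ when $W$ is positive definite.

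\end{document}
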